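\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,lmodern,geometry,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\QM}{Q^{(M)}}
\newcommand{\TM}{T^{(M)}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Linear and nonlinear intermediate semigroups]{Boundary representations of linear and nonlinear semigroups between a Dirichlet form and its active main part}
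\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all semigroups of maps on $L^2$ that fix the origin and whose increments lie between the semigroup of a regular Dirichlet form and that of its active main part. Although no linearity, symmetry, locality or variational structure is assumed, they are exactly the gradient flows with local convex Robin conditions. In particular, the linear ones are self-adjoint. For an arbitrary dominated pair of Dirichlet forms we show that the gradient structure is automatic if and only if the dominating form adds no jumps.
\end{abstract}

\maketitle

\section*{Introduction}

Heat leaves a domain quickly if the boundary is kept at temperature zero, and not at all if the boundary is insulated. Robin conditions interpolate between these extremes, and their semigroups satisfy
\begin{equation}\label{eq:classical}
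e^{t\Delta^{(D)}}f\le S_tf\le e^{t\Delta^{(N)}}f,\qquad f\ge0,\ t>0.
\end{equation}
Arendt and Warma \cite{AW03} proved a converse. If $(S_t)$ comes from a local symmetric form with a core of continuous functions, then \eqref{eq:classical} forces a Robin condition given by a measure on the boundary. Akhlil \cite{Akh18} removed the locality assumption.

Keller, Lenz, Schmidt, Schwarz and Wirth \cite{KLSSW23} carried this over to a regular Dirichlet form $Q$ on $L^2(X,m)$ without killing. The Neumann form is replaced by the active main part $\QM$ of Schmidt \cite{Sch20}, and the boundary by an abstract boundary $\partial X$. Their main result \cite[Theorem~4.6]{KLSSW23} describes the symmetric Dirichlet forms between $Q$ and $\QM$ that have a core in $C_c(X\cup\partial X)$. They also indicate how to dispense with the assumptions on the core and on the killing. Arora, Chill and Djida \cite{ACD21} represent dominated symmetric forms by measures. Li and Ying \cite[Theorems~6.2 and~7.3]{LY24} use killing transformations to represent sandwiched quasi-regular Dirichlet forms that need not be symmetric. For the Laplacian they find that all of them are symmetric Robin forms.

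There are nonlinear versions by Chill and Warma \cite{CW12} and by Chill and Claus \cite{CC23}. In these, the intermediate semigroup is assumed to be the gradient flow of a local energy.

All these results start from a form or an energy for the semigroup in the middle. We show that the inequalities themselves produce the energy. Let $(T_t)$ and $(\TM_t)$ be the semigroups of $Q$ and $\QM$, and let $\tilde f$ denote a quasi-continuous version of $f$. Our main result is the following (Theorem~\ref{thm:main}).

\begin{theorem*}
Let $Q$ be a regular Dirichlet form on $L^2(X,m)$ with killing measure $k$. For arbitrary maps $S_t\colon L^2(X,m)\to L^2(X,m)$ with $S_0=\mathrm{id}$ and $S_{t+s}=S_t\circ S_s$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(S_t)$ is the gradient flow of a functional
\[
f\mapsto\frac12\QM(f)+\int_{\partial X}B(x,\tilde f(x))\,d\mu(x)+\int_XB(x,\tilde f(x))\,dk(x).
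\]
Here $\mu$ is a finite measure that charges no polar set and $B$ is Borel. Each $B(x,\cdot)\colon\R\to[0,\infty]$ is convex, lower semicontinuous and zero at $0$, and for $x\in X$ it has a $1$-Lipschitz derivative.
\item For all $t>0$ we have $S_t0=0$ and
\[
T_t(f-g)\le S_tf-S_tg\le\TM_t(f-g)\qquad\text{whenever }f\ge g.
\]
\end{enumerate}
If $k=0$, they are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item For all $t>0$ we have $|S_tf-S_tg|\le\TM_t|f-g|$ for all $f,g$, and $S_tf\ge T_tf$ and $S_t(-f)\le-T_tf$ for $f\ge0$.
\end{enumerate}
\end{theorem*}

For linear maps, (ii) is the usual condition $T_t\le S_t\le\TM_t$. So every linear semigroup that satisfies it is self-adjoint and is given by a measure (Corollary~\ref{cor:linear}). This contains the theorem of \cite{KLSSW23}. For nonlinear maps, the existence of an energy and the locality of the boundary condition are conclusions. Our two outer semigroups are always linear and symmetric, whereas \cite{LY24} allows non-symmetric ones and \cite{CW12,CC23} allow nonlinear ones.

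We also settle two natural questions about the hypotheses. The first is whether $\QM$ can be replaced by any Dirichlet form $N$ dominating $Q$. With no regularity assumption, we prove that all sandwiched semigroups are gradient flows if and only if all linear ones are self-adjoint, and that this happens if and only if $N$ adds no jumps to $Q$ (Theorem~\ref{thm:abstract}).

The second is whether it suffices to bound orbits, as in \eqref{eq:classical}, instead of increments. We characterize the contraction semigroups on the positive cone with this weaker property (Theorem~\ref{thm:orbits}). Already on an interval they need not be gradient flows, and those that are gradient flows may have nonlocal boundary conditions (Example~\ref{ex:counter}).

The proof of the main theorem works with the generator $A$. An argument in the style of Kato's inequality attaches to each $u\in D(A)$ a signed measure, its flux through the boundary. At almost every point, the flux turns out to depend monotonically on the value of $u$ at that point. A monotone relation on the real line has a convex primitive, and this primitive is $B$.

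Section~\ref{sec:basics} collects the background. Section~\ref{sec:abstract} treats arbitrary Dirichlet forms. In Section~\ref{sec:regular} we study the functionals in (i) and the flux. Section~\ref{sec:boundary} contains the main theorem and the examples. The appendix constructs the integrand.

\section{Dirichlet forms, nonlinear semigroups and domination}\label{sec:basics}

We work in the real space $L^2=L^2(X,m)$ over a $\sigma$-finite measure space. We write $f^\pm$ for positive and negative parts, and $V_+$ for the nonnegative elements of $V$. Functions $f,g$ are \emph{disjoint} if $fg=0$. Dirichlet forms are symmetric. Throughout, $Q$ and $N$ are Dirichlet forms with semigroups $(T_t)$ and $(P_t)$.

\subsection{Dirichlet forms}
The following facts can be found in \cite[Sections~1.3 and~1.4]{FOT11}. The domain $D(N)$ is a lattice on which normal contractions operate, and its bounded elements form an algebra. The truncations $(-n)\vee f\wedge n$ of $f\in D(N)$ converge to $f$ in the form norm. Put
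\[
N^t(f,g)=t^{-1}\ip{f-P_tf}{g}.
\]
As $t\searrow0$, the nonnegative numbers $N^t(f)=N^t(f,f)$ increase to $N(f)$ if $f\in D(N)$, and to $\infty$ otherwise. In particular, $N(f,g)\le0$ for disjoint $f,g\in D(N)_+$, and so $N(f,f^+)\ge N(f^+)$ for $f\in D(N)$.

If $N$ is regular on a locally compact separable metric space $\K$, we also use the following.
\begin{enumerate}[(R1)]
\item Every $f\in D(N)$ has a real-valued quasi-continuous Borel version $\tilde f$. Inequalities that hold a.e.\ between quasi-continuous functions hold quasi everywhere (q.e.), that is, outside a polar set. Convergence in the form norm implies q.e.\ convergence of a subsequence \cite[Section~2.1]{FOT11}.
\item Let $O\subseteq\K$ be open. For each compact subset of $O$ there is $\psi\in D(N)\cap C_c(O)$ with $0\le\psi\le1$ that equals $1$ on it. A signed Radon measure on $O$ is nonnegative if it is nonnegative on $D(N)_+\cap C_c(O)$; see \cite[Lemma~1.4.2]{FOT11}.
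\item A continuous linear functional on $D(N)$ that is nonnegative on $D(N)_+$ has the form $\phi\mapsto\int\tilde\phi\,d\nu$. Here $\nu$ is a Radon measure that charges no polar set and integrates every $|\tilde\phi|$ \cite[Theorems~2.2.1 and~2.2.2, Lemma~2.2.3]{FOT11}.
\end{enumerate}
We call a difference of two measures as in (R3) a \emph{signed measure of finite energy}. It is defined on relatively compact Borel sets, and by (R2) it is determined by its functional.

\subsection{Nonlinear semigroups}
A \emph{semigroup} on $C\subseteq L^2$ is a family of maps $S_t\colon C\to C$, $t\ge0$, with $S_0=\mathrm{id}$ and $S_{t+s}=S_t\circ S_s$. It is a \emph{contraction semigroup} if each $S_t$ is $1$-Lipschitz and $S_tf\to f$ as $t\searrow0$ for all $f\in C$. Its \emph{generator} is
\[
Af=\lim_{t\searrow0}t^{-1}(f-S_tf),
\]
defined on the set $D(A)$ where the limit exists. We identify operators with their graphs. We need three results from \cite[Chapters~II--IV]{Bre73}.
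\begin{enumerate}[(S1)]
\item (K\=omura \cite{Kom69}) The generator of a contraction semigroup on a closed convex set $C$ is densely defined in $C$. For $f\in D(A)$ the orbit $u(t)=S_tf$ is Lipschitz, stays in $D(A)$ and satisfies $u'=-Au$ a.e.
\item A densely defined maximal monotone operator $M$ has closed graph, and $S_tf=\lim_n(1+\frac tnM)^{-n}f$ defines a contraction semigroup on $L^2$. Its generator is the minimal section of $M$. Every Lipschitz solution of $-u'\in Mu$ is an orbit.
\item Let $\E\colon L^2\to(-\infty,\infty]$ be convex, lower semicontinuous and finite on a dense set. Then its subdifferential $\partial\E$ is densely defined and maximal monotone. The associated semigroup, the \emph{gradient flow} of $\E$, determines $\E$ up to a constant. By Rockafellar's theorem \cite{Roc66}, a densely defined operator $A$ is contained in such a subdifferential if $\sum_{i=1}^n\ip{Au_i}{u_{i+1}-u_i}\le0$ for all $u_1,\dots,u_n\in D(A)$, where $u_{n+1}=u_1$.
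\end{enumerate}
By (S1) and (S2), a contraction semigroup on $L^2$ is the gradient flow of $\E$ if and only if $A\subseteq\partial\E$.

\begin{lemma}\label{lem:sym}
Let $\E$ be as in (S3) and $p,q,p^*,q^*\in L^2$. If $ap^*+bq^*\in\partial\E(ap+bq)$ for all $(a,b)$ in a nonempty open subset of $\R^2$, then $\ip{p^*}{q}=\ip{q^*}{p}$.
\end{lemma}
\begin{proof}
On this open set, the convex function $(a,b)\mapsto\E(ap+bq)$ has the subgradient $(\ip{ap^*+bq^*}{p},\ip{ap^*+bq^*}{q})$. Being continuous in $(a,b)$, this is its gradient. Now compare the mixed second derivatives.
\end{proof}

\subsection{Domination and sandwiched semigroups}
We write $Q\preceq N$ if $T_tf\le P_tf$ for all $f\ge0$ and $t>0$. We use Ouhabaz's criteria \cite[Theorems~2.6 and~2.24]{Ouh05} for densely defined closed sectorial forms $\mathfrak a,\mathfrak b$, which need not be symmetric.
\begin{itemize}
\item The semigroup of $\mathfrak a$ is positive if and only if $u^+\in D(\mathfrak a)$ and $\mathfrak a(u^+,u^-)\le0$ for all $u\in D(\mathfrak a)$.
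\item If both semigroups are positive, that of $\mathfrak b$ dominates that of $\mathfrak a$ if and only if $D(\mathfrak a)$ is an order ideal in $D(\mathfrak b)$ and $\mathfrak a(u,v)\ge\mathfrak b(u,v)$ for all $u,v\in D(\mathfrak a)_+$.
\end{itemize}

\begin{definition}
Let $Q\preceq N$. A semigroup $(S_t)$ on $L^2$ is \emph{sandwiched between $Q$ and $N$} if, for all $t>0$, we have $S_t0=0$ and
\begin{equation}\label{eq:sandwich}
T_t(f-g)\le S_tf-S_tg\le P_t(f-g)\qquad\text{whenever }f\ge g.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:contr}
A sandwiched semigroup is a contraction semigroup. For all $f,g\in L^2$ and $u=f-g$,
\begin{equation}\label{eq:signed}
T_tu^+-P_tu^-\le S_tf-S_tg\le P_tu^+-T_tu^-.
\end{equation}
\end{lemma}
\begin{proof}
Apply \eqref{eq:sandwich} to $f\ge f\wedge g$ and to $g\ge f\wedge g$, and subtract. This gives \eqref{eq:signed}, hence $|S_tf-S_tg|\le P_t|u|$. Taking $g=0$ in \eqref{eq:signed} shows $S_tf\to f$.
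\end{proof}

\section{Jumps and an abstract criterion for gradient structure}\label{sec:abstract}

In this section $Q\preceq N$ are arbitrary Dirichlet forms.

\subsection{Forms that add no jumps}
Consider the symmetric bilinear forms
\[
j_t(f,g)=t^{-1}\ip{(P_t-T_t)f}{g}.
\]
They are nonnegative on $L^2_+\times L^2_+$, and
\begin{equation}\label{eq:jQ}
\lim_{t\searrow0}j_t(f,g)=Q(f,g)-N(f,g),\qquad f,g\in D(Q).
\end{equation}
For disjoint $f,g\in D(N)$ we have
\begin{equation}\label{eq:jbound}
|j_t(f,g)|\le t^{-1}\ip{P_t|f|}{|g|}=-N^t(|f|,|g|)\le N(f)^{1/2}N(g)^{1/2}.
\end{equation}

\begin{definition}
The form $N$ \emph{adds no jumps} to $Q$ if $j_t(f,g)\to0$ as $t\searrow0$ for all disjoint $f,g\in D(N)_+$.
\end{definition}

By \eqref{eq:jbound} this holds if $N$ is local, that is, vanishes on disjoint pairs. It also holds for the active main part, whose properties we recall from \cite[Section~3]{Sch20} and \cite[Section~2.1]{KLSSW23}. For $\psi\in D(Q)$ with $0\le\psi\le1$, and bounded $f,g\in L^2$ with $\psi f,\psi g\in D(Q)$, one sets
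\[
Q_\psi(f,g)=Q(\psi f,\psi g)-Q(\psi fg,\psi).
\]
Then $Q_\psi(f)$ increases with $\psi$, and
\begin{equation}\label{eq:Qpsi}
Q_\psi(f)\le Q(f)\qquad\text{for bounded }f\in D(Q).
\end{equation}
The \emph{active main part} $\QM$ is the supremum of the closures of the $Q_\psi$. It is a Dirichlet form with $Q\preceq\QM$. The functions $\psi$ form an upward directed set, so polarization gives
\begin{equation}\label{eq:limpsi}
\lim_\psi Q(\psi f,\psi g)=\QM(f,g)\qquad\text{for bounded disjoint }f,g\in D(\QM).
\end{equation}
This observation is taken from the proof of \cite[Theorem~2.8]{KLSSW23}.

\begin{proposition}\label{prop:nojumps}
If $Q\preceq N\preceq\QM$, then $N$ adds no jumps to $Q$.
\end{proposition}
\begin{proof}
It suffices to treat $N=\QM$. Let $f,g\in D(N)_+$ be disjoint and put $f_n=f\wedge n$, $g_n=g\wedge n$. Since $T_t$ is positive,
\[
\liminf_{t\searrow0}t^{-1}\ip{T_tf}{g}\ge\lim_{t\searrow0}t^{-1}\ip{T_t(\psi f_n)}{\psi g_n}=-Q(\psi f_n,\psi g_n).
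\]
Using \eqref{eq:limpsi} and then letting $n\to\infty$, we see that the left side is at least $-N(f,g)=\lim_{t\searrow0}t^{-1}\ip{P_tf}{g}$. Since $j_t(f,g)\ge0$, the claim follows.
\end{proof}

\subsection{An infinitesimal form of the inequalities}

\begin{definition}
A pair $(u,v)\in L^2\times L^2$ is \emph{tangent} if there are $v_t\in L^2$ with $v_t\to v$ as $t\searrow0$ and
\begin{equation}\label{eq:tangent}
T_tu^+-P_tu^-\le u-tv_t\le P_tu^+-T_tu^-,\qquad t>0.
\end{equation}
\end{definition}

If $(u,v)$ is tangent, so is $(-u,-v)$. If $A$ generates a sandwiched semigroup, then \eqref{eq:signed} shows that $(f-g,Af-Ag)$ is tangent for all $f,g\in D(A)$. Here $g=0$ is allowed, with $A0=0$.

\begin{lemma}\label{lem:tangent}
Let $(u,v)$ be tangent. Then $u\in D(N)$, and $\ell=\ip{v}{\cdot}-N(u,\cdot)$ is a difference of two positive continuous functionals on $D(N)$. Moreover,
\begin{equation}\label{eq:ell}
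-\liminf_{t\searrow0}j_t(u^-,\phi)\le\ell(\phi)\le\liminf_{t\searrow0}j_t(u^+,\phi),\qquad\phi\in D(N)_+.
\end{equation}
\end{lemma}
\begin{proof}
The upper bound in \eqref{eq:tangent} gives $u\le P_tu^++tv_t^+$. The right side is nonnegative, so $u^+-P_tu^+\le tv_t^+$. Testing with $u^+$ shows that $N^t(u^+)$ stays bounded as $t\searrow0$, so $u^+\in D(N)$. Testing with $\phi\in D(N)_+$ shows that $\sigma_+=\ip{v^+}{\cdot}-N(u^+,\cdot)$ is positive. The same argument for $(-u,-v)$ shows that $u^-\in D(N)$ and that $\sigma_-=\ip{v^-}{\cdot}-N(u^-,\cdot)$ is positive. We have $\ell=\sigma_+-\sigma_-$.

The lower bound in \eqref{eq:tangent} can be written as
\[
v_t-t^{-1}(u-P_tu)\le t^{-1}(P_t-T_t)u^+.
\]
Testing with $\phi$ gives the upper bound in \eqref{eq:ell}. The lower bound follows by passing to $(-u,-v)$.
\end{proof}

\subsection{The abstract criterion}

\begin{theorem}\label{thm:abstract}
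For Dirichlet forms $Q\preceq N$ the following are equivalent.
\begin{enumerate}[(i)]
\item $N$ adds no jumps to $Q$.
\item Every semigroup sandwiched between $Q$ and $N$ is a gradient flow.
\item Every linear semigroup sandwiched between $Q$ and $N$ is self-adjoint.
\end{enumerate}
In particular, (ii) and (iii) hold for $N=\QM$.
\end{theorem}
\begin{proof}
(i)$\implies$(ii): Let $A$ be the generator, let $u_1,\dots,u_n\in D(A)$, and read indices modulo $n$. By Lemma~\ref{lem:tangent} we have $u_i\in D(N)$. Put $\ell_i=\ip{Au_i}{\cdot}-N(u_i,\cdot)$. For a nonempty proper subset $I$ of $\{1,\dots,n\}$ let
\[
d_I=\Big(\min_{i\in I}u_i-\max_{l\notin I}u_l\Big)^+\in D(N)_+.
\]
The number $d_I(x)$ is the length of the interval of those $r\in\R$ with $\{i\mid u_i(x)>r\}=I$. Therefore $u_i=\min_lu_l+\sum_{I\ni i}d_I$, and
\begin{equation}\label{eq:cycle}
\sum_i\ell_i(u_{i+1}-u_i)=\sum_I\sum_i\big(1_I(i+1)-1_I(i)\big)\,\ell_i(d_I).
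\end{equation}
If $i\in I$ and $l\notin I$, then $d_I$ is disjoint from $(u_l-u_i)^+$. Hence (i) and \eqref{eq:ell}, applied to $(u_l-u_i,Au_l-Au_i)$, give $\ell_l(d_I)\le\ell_i(d_I)$.

In the inner sum in \eqref{eq:cycle}, the coefficients $+1$ and $-1$ occur equally often. The first occurs only at indices outside $I$, and the second only at indices in $I$. So \eqref{eq:cycle} is nonpositive. Adding
\[
\sum_iN(u_i,u_{i+1}-u_i)=-\frac12\sum_iN(u_{i+1}-u_i)\le0,
\]
we obtain $\sum_i\ip{Au_i}{u_{i+1}-u_i}\le0$. Now (S1) and (S3) give (ii).

(ii)$\implies$(iii): The generator is linear and m-accretive. It is symmetric by Lemma~\ref{lem:sym}, and hence self-adjoint.

(iii)$\implies$(i): Suppose that (i) fails. We construct a non-symmetric form by removing some of the added jumps in one direction only.

There are disjoint $f,g\in D(N)_+$ and $t_n\searrow0$ with $\inf_nj_{t_n}(f,g)>0$. By \eqref{eq:jbound}, the limit $j$ of $j_{t_n}$ along a fixed free ultrafilter exists on all disjoint pairs in $D(N)$. It is bilinear where defined and increasing in nonnegative arguments. It satisfies $j(f,g)>0$, and $0\le j\le-N$ on disjoint pairs in $D(N)_+$.

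\emph{Step 1: Smoothing $f$ and $g$.} Let $L$ be the generator of $(P_t)$. The space $W=(1+L)^{-1}(L^2\cap L^\infty)$ is dense in $D(N)$, and $w$ and $Lw$ are bounded for $w\in W$. Choose $w_n\in W$ with $w_n\to f-g$ in $D(N)$, and put
\[
f_n=f\wedge(w_n-1/n)^+,\qquad g_n=g\wedge(-w_n-1/n)^+.
\]
These sequences are bounded in $D(N)$ and converge to $f$ and $g$ in $L^2$, hence weakly in $D(N)$. Thus
\begin{align*}
0\le j(f,g)-j(f_n,g_n)&\le j(f-f_n,g)+j(f,g-g_n)\\
&\le-N(f-f_n,g)-N(f,g-g_n)\to0.
\end{align*}
Moreover, $f_n\le n(w_n^+)^2$ and $g_n\le n(w_n^-)^2$. So a multiple $w$ of some $w_n$ satisfies $|w|\le1$ and $j(a^2,b^2)>0$, where $a=w^+$ and $b=w^-$.

\emph{Step 2: Multiplication by $a$ and $b$ is bounded on $D(N)$.} With $c=\norm{Lw}_\infty$ we have $|w-P_tw|\le ct$, and hence $a-P_ta\le ct$. For bounded $u\in D(N)$ this gives $N(a,au^2)\le c\norm u^2$. Applying \eqref{eq:Qpsi} to the form $N$ with $\psi=a$, we get
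\[
N(au)\le N(u)+c\norm u^2.
\]
By truncation and lower semicontinuity, $au\in D(N)$ and this bound hold for all $u\in D(N)$. The same is true for $b$.

\emph{Step 3: The form.} On $D(N)$ define
\[
\mathfrak a(u,v)=N(u,v)+\tfrac12j(au,bv).
\]
By \eqref{eq:jbound} and Step~2, $|j(au,bv)|^2\le(N(u)+c\norm u^2)(N(v)+c\norm v^2)$. So $\mathfrak a$ is closed and sectorial. Let $(S_t)$ be its semigroup. Since
\[
j(au^+,bu^-)\le j(u^+,u^-)\le-N(u^+,u^-),
\]
we have $\mathfrak a(u^+,u^-)\le0$, and $(S_t)$ is positive. For $u,v\in D(N)_+$ we have $\mathfrak a(u,v)\ge N(u,v)$. For $u,v\in D(Q)_+$, the inequality $j_t(au,bv)\le j_t(u,v)$ and \eqref{eq:jQ} give $\mathfrak a(u,v)\le Q(u,v)$. By Ouhabaz's criterion, $(S_t)$ is sandwiched between $Q$ and $N$.

Finally, $ab=0$ gives $\mathfrak a(a,b)-\mathfrak a(b,a)=\frac12j(a^2,b^2)>0$. The domain of the generator is a core for $\mathfrak a$, so the generator is not symmetric. This contradicts (iii).

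The last assertion follows from Proposition~\ref{prop:nojumps}.
\end{proof}

\section{Robin functionals for regular Dirichlet forms}\label{sec:regular}

In this section $N$ is a regular Dirichlet form on $L^2(\K,m)$, and polar sets and quasi-continuity refer to $N$. We fix an open set $X\subseteq\K$ such that $\partial X=\K\setminus X$ is $m$-null, and a Radon measure $k$ on $X$ that charges no polar set. We assume that $Q$ is given by
\begin{equation}\label{eq:Q}
\begin{gathered}
D(Q)=\{f\in D(N)\mid\tilde f=0\text{ q.e.\ on }\partial X,\ \tilde f\in L^2(X,k)\},\\
Q(f)=N(f)+\int_X\tilde f^2\,dk.
\end{gathered}
\end{equation}
Then $Q\preceq N$ by Ouhabaz's criterion.

\begin{definition}
An \emph{admissible pair} $(\mu,B)$ consists of a finite Borel measure $\mu$ on $\partial X$ that charges no polar set and a Borel function $B\colon\K\times\R\to[0,\infty]$ with the following properties.
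\begin{itemize}
\item For $x\in\K$, the function $B(x,\cdot)$ is convex and lower semicontinuous, and $B(x,0)=0$.
\item For $x\in X$, it is finite and has a $1$-Lipschitz derivative $B'(x,\cdot)$.
\end{itemize}
For $f\in D(N)$ we then put
\[
\Psi(f)=\int_\K B(x,\tilde f(x))\,d(k+\mu)(x),\qquad\E_{\mu,B}(f)=\frac12N(f)+\Psi(f),
\]
and we set $\E_{\mu,B}=\infty$ on $L^2\setminus D(N)$.
\end{definition}

The next proposition uses the usual truncation method for comparing solutions of variational inequalities; compare \cite{Bar96}.

\begin{proposition}\label{prop:sufficient}
Let $(\mu,B)$ be admissible. Then $\E_{\mu,B}$ is convex, lower semicontinuous and finite on $D(Q)$. Its gradient flow is sandwiched between $Q$ and $N$.
\end{proposition}
\begin{proof}
Write $\E=\E_{\mu,B}$. Convexity is clear, and $\E$ is finite on $D(Q)$ because $B(x,s)\le s^2/2$ for $x\in X$. By (R1) and Fatou's lemma, $\E$ is lower semicontinuous on $D(N)$. By convexity it is weakly lower semicontinuous there. An $L^2$-convergent sequence on which $\E$ is bounded converges weakly in $D(N)$, so $\E$ is lower semicontinuous on $L^2$. The flow fixes the minimizer $0$.

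Fix $\lambda>0$ and put $[u,v]=\ip uv+\lambda N(u,v)$. Note that $[h,h^+]\le0$ implies $h\le0$. Let $f_1\ge f_2$ and set
\[
f=f_1-f_2,\qquad u_i=(1+\lambda\partial\E)^{-1}f_i,\qquad d=u_1-u_2.
\]
Let $p\in D(N)_+$ and $q\in D(Q)_+$ be the images of $f$ under the corresponding resolvents of $N$ and $Q$. Thus
\begin{align*}
\ip f\phi&=[p,\phi]&&\text{for }\phi\in D(N),\\
\ip f\phi&=[q,\phi]+\lambda\int_X\tilde q\tilde\phi\,dk&&\text{for }\phi\in D(Q).
\end{align*}
We show that $q\le d\le p$. Iterating this and using the exponential formula in (S2) then gives \eqref{eq:sandwich}.

The function $u_i$ minimizes $\frac12[u,u]+\lambda\Psi(u)-\ip{f_i}u$. Hence
\[
\ip{f_i}{w-u_i}-[u_i,w-u_i]\le\lambda(\Psi(w)-\Psi(u_i)),\qquad w\in D(N).
\]
Take $w=u_1+\phi$ for $i=1$ and $w=u_2-\phi$ for $i=2$, and add. This yields
\begin{equation}\label{eq:vi}
\ip f\phi-[d,\phi]\le\lambda\big(\Psi(u_1+\phi)+\Psi(u_2-\phi)-\Psi(u_1)-\Psi(u_2)\big).
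\end{equation}
By the convexity of $B(x,\cdot)$, the right side is nonpositive if $-\phi$ lies pointwise between $0$ and $d$. The choice $\phi=d^-$ gives $[-d,(-d)^+]\le0$, so $d\ge0$. The choice $\phi=-(d-p)^+$ gives $[d-p,(d-p)^+]\le0$, so $d\le p$.

Finally let $\phi=(q-d)^+$. Since $0\le\phi\le q$, we have $\phi\in D(Q)$, and $\tilde\phi=0$ q.e.\ on $\partial X$. The bracket on the right of \eqref{eq:vi} therefore equals
\[
\int_X\int_0^{\tilde\phi}\big(B'(x,\tilde u_1+r)-B'(x,\tilde u_2-r)\big)\,dr\,dk
\le\int_X(\tilde d+\tilde\phi)\tilde\phi\,dk=\int_X\tilde q\tilde\phi\,dk.
\]
Hence $[q-d,(q-d)^+]\le0$, and $q\le d$.
\end{proof}

For the converse we turn the functionals of Lemma~\ref{lem:tangent} into measures.

\begin{definition}
A pair $(u,v)\in D(N)\times L^2$ has \emph{flux} $\nu$ if $\nu$ is a signed measure of finite energy and
\[
N(u,\phi)+\int_\K\tilde\phi\,d\nu=\ip v\phi,\qquad\phi\in D(N).
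\]
It is a \emph{Robin pair} if, in addition, $\tilde u\,\nu\ge0$ on $\K$ and $|\nu|\le|\tilde u|\,k$ on $X$.
\end{definition}

The flux is unique and depends linearly on the pair.

\begin{lemma}\label{lem:flux}
If $N$ adds no jumps to $Q$, then every tangent pair is a Robin pair.
\end{lemma}
\begin{proof}
Let $(u,v)$ be tangent. By Lemma~\ref{lem:tangent} and (R3) it has a flux $\nu$. For $\chi\in D(N)_+\cap C_c(\K)$, the function $\chi\cdot(u^+\wedge1)\in D(N)_+$ is disjoint from $u^-$. So \eqref{eq:ell} gives $\int\chi\cdot(\tilde u^+\wedge1)\,d\nu\ge0$. By (R2), $\nu\ge0$ on $\{\tilde u>0\}$. Together with the same statement for $(-u,-v)$, this shows $\tilde u\,\nu\ge0$.

Now let $\chi\in D(N)_+\cap C_c(X)$. Choose $\psi\in D(N)\cap C_c(X)$ with $0\le\psi\le1$ and $\psi=1$ on the support of $\chi$. For $n\ge1$ put
\[
\eta=1-\frac{\tilde u^+\wedge n}n,\qquad\phi=\chi\eta,\qquad h=\psi\cdot(u^+\wedge n).
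\]
Then $\phi,h\in D(Q)_+$ by \eqref{eq:Q}, and $u^+-h\in D(N)_+$ is disjoint from $\phi$. So $j_t(u^+-h,\phi)\to0$, and \eqref{eq:ell} and \eqref{eq:jQ} give
\[
\int_X\chi\eta\,d\nu\le\lim_{t\searrow0}j_t(h,\phi)=\int_X\tilde h\tilde\phi\,dk=\int_X\chi\eta\,\tilde u^+\,dk.
\]
Since $\eta$ and $\eta\tilde u^+$ are bounded, (R2) yields $\eta\,\nu\le\eta\,\tilde u^+k$ on $X$. Hence $\nu\le\tilde u^+k$ on $X\cap\{\tilde u<n\}$ for all $n$, and so on $X$. Passing to $(-u,-v)$ gives $-\nu\le\tilde u^-k$ on $X$.
\end{proof}

We now construct the energy. Building an integrand from countably many Radon--Nikodym derivatives is a familiar device in the integral representation of local functionals; see \cite{DMP87,CC23} for such results. Here no functional is given, and we apply the device to the fluxes.

\begin{proposition}\label{prop:representation}
Let $\Gamma\subseteq L^2\times L^2$ contain $(0,0)$, and suppose that the difference of any two elements of $\Gamma$ is a Robin pair. Then $\Gamma\subseteq\partial\E_{\mu,B}$ for some admissible pair $(\mu,B)$.

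If $\Gamma$ is a linear subspace, one can take $B(x,s)=\frac12c(x)s^2$, where $c\colon\K\to[0,\infty]$ is Borel, $c\le1$ on $X$, and $\infty\cdot0=0$.
\end{proposition}
\begin{proof}
As $L^2$ is separable, there is a dense sequence $(u_n,v_n)_{n\ge0}$ in $\Gamma$ with $u_0=v_0=0$. Let $\nu_n$ be the flux of $(u_n,v_n)$. Each $|\nu_n|$ is $\sigma$-finite. Hence there is a finite Borel measure $\mu$ on $\partial X$ whose null sets are the common null sets of the $|\nu_n|$ in $\partial X$. It charges no polar set.

Put $\rho=k+\mu$. Since $|\nu_n|\le|\tilde u_n|k$ on $X$, we can write $\nu_n=b_n\rho$ with real-valued Borel functions $b_n$. Let $a_n=\tilde u_n$. By hypothesis, outside a Borel $\rho$-null set we have $a_0=b_0=0$ and, for all $n,l$,
\[
(a_n-a_l)(b_n-b_l)\ge0\ \text{ on }\K,\qquad|b_n-b_l|\le|a_n-a_l|\ \text{ on }X.
\]
If $\Gamma$ is linear, we may also assume $(a_l-ra_n)(b_l-rb_n)\ge0$ for all rational $r$. We redefine all $a_n,b_n$ as $0$ on the exceptional set.

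Lemma~\ref{lem:integrand}, applied on $X$ and on $\partial X$ separately, gives $B$ such that $(\mu,B)$ is admissible and
\[
B(x,s)\ge B(x,a_n(x))+b_n(x)(s-a_n(x))
\]
for all $x,s,n$. In the linear case $B$ has the stated form.

For $f\in D(N)$ the function $b_n(\tilde f-a_n)$ is $\rho$-integrable by (R3). We insert $s=\tilde f(x)$ and integrate. The case $f=0$ shows $\Psi(u_n)<\infty$, and in general
\[
\Psi(f)\ge\Psi(u_n)+\int_\K(\tilde f-\tilde u_n)\,d\nu_n.
\]
Adding $\frac12N(f)\ge\frac12N(u_n)+N(u_n,f-u_n)$ gives
\[
\E_{\mu,B}(f)\ge\E_{\mu,B}(u_n)+\ip{v_n}{f-u_n}.
\]
So $(u_n,v_n)\in\partial\E_{\mu,B}$ for all $n$. The subdifferential has closed graph, so it contains $\Gamma$.
\end{proof}

\section{The boundary and a characterization of sandwiched semigroups}\label{sec:boundary}

\subsection{The boundary of a regular Dirichlet form}
From now on $Q$ is a regular Dirichlet form on $L^2(X,m)$, and $N=\QM$, so that $P_t=\TM_t$. By \cite[Theorem~4.4]{Sch20} and \cite[Section~4.1]{KLSSW23}, there is a locally compact separable metric space $\K$, containing $X$ as a dense open subset, on which $\QM$ is regular. Here $m$ is extended by zero. We fix such a space and call $\partial X=\K\setminus X$ the \emph{boundary}.

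\begin{lemma}
There is a Radon measure $k$ on $X$, the \emph{killing measure} of $Q$, that charges no polar set and for which \eqref{eq:Q} holds.
\end{lemma}
\begin{proof}
The killing part $Q-\QM$ is a nonnegative quadratic form that is local and is nonnegative on pairs of nonnegative functions \cite[Section~2.1]{KLSSW23}. On the uniformly dense lattice $D(Q)\cap C_c(X)$, such a form equals $\int f^2\,dk$ for a Radon measure $k$ \cite[Corollary~A.4]{KLSSW23}.

Since $Q$ is regular and $D(Q)$ is an order ideal in $D(N)$, we have $D(N)\cap C_c(X)=D(Q)\cap C_c(X)$. So $Q$ is the closure of the form $N(f)+\int f^2\,dk$ on $D(N)\cap C_c(X)$. By \cite[Proposition~3.1]{KLSSW23}, such a form is closable only if $k$ charges no polar set, and its closure is then given by \eqref{eq:Q}.
\end{proof}

By this lemma and Proposition~\ref{prop:nojumps}, all results of Section~\ref{sec:regular} apply.

\subsection{The main theorem}

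\begin{theorem}\label{thm:main}
Let $Q$ be a regular Dirichlet form with killing measure $k$. For a semigroup $(S_t)$ of maps on $L^2$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(S_t)$ is the gradient flow of $\E_{\mu,B}$ for an admissible pair $(\mu,B)$.
\item $(S_t)$ is sandwiched between $Q$ and $\QM$.
\end{enumerate}
The functional $\E_{\mu,B}$ is then uniquely determined by $(S_t)$. If $k=0$, these assertions are also equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item For all $t>0$ we have $|S_tf-S_tg|\le\TM_t|f-g|$ for $f,g\in L^2$, and $S_tf\ge T_tf$ and $S_t(-f)\le-T_tf$ for $f\in L^2_+$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\implies$(ii): This is Proposition~\ref{prop:sufficient}.

(ii)$\implies$(i): By Lemma~\ref{lem:contr}, $(S_t)$ is a contraction semigroup. Its generator $A$ satisfies $A0=0$, and the pairs $(f-g,Af-Ag)$ are tangent. They are Robin pairs by Lemma~\ref{lem:flux}. Proposition~\ref{prop:representation} gives $A\subseteq\partial\E_{\mu,B}$, which is (i). Uniqueness follows from (S3) and $\E_{\mu,B}(0)=0$.

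(ii)$\implies$(iii): This follows from \eqref{eq:signed}.

(iii)$\implies$(i) if $k=0$: We have $S_t0=0$, and the map $R_t=P_t-S_t$ preserves order. Therefore
\[
-(P_t-T_t)f^-\le R_t(-f^-)\le R_tf\le R_tf^+\le(P_t-T_t)f^+.
\]
This is \eqref{eq:signed} with $g=0$. So $(S_t)$ is a contraction semigroup, and $(f,Af)$ is tangent for all $f\in D(A)$. By Lemma~\ref{lem:flux}, it has a flux that vanishes on $X$.

Let $f,g\in D(A)$, $u=f-g$ and $v=Af-Ag$. Then $(u,v)$ has a flux $\nu$ that vanishes on $X$, so $\ell=\ip v\cdot-N(u,\cdot)$ vanishes on $D(Q)$. By Proposition~\ref{prop:representation} it remains to show $\tilde u\,\nu\ge0$.

Let $\phi\in D(N)_+$ be bounded and disjoint from $u^-$. Then $u\phi=|u|\phi$, and $S_tf-S_tg\le P_t|u|$ gives
\[
\ip v\phi=\lim_{t\searrow0}t^{-1}\ip{u-(S_tf-S_tg)}\phi\ge N(|u|,\phi).
\]
That is, $\ell(\phi)\ge2N(u^-,\phi)$. We apply this to $\phi-\psi\phi$, where $\psi\in D(Q)$ and $0\le\psi\le1$. Since $\psi\phi\in D(Q)$, we have $\ell(\psi\phi)=0$. For $h=u^-\wedge n$, the function $u^--\psi h$ is nonnegative and disjoint from $\psi\phi$. As $Q=N$ on $D(Q)$, we obtain
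\[
\tfrac12\ell(\phi)\ge N(u^-,\phi)-N(u^-,\psi\phi)\ge N(u^-,\phi)-Q(\psi h,\psi\phi).
\]
Using \eqref{eq:limpsi} and then letting $n\to\infty$ gives $\ell(\phi)\ge0$. Taking $\phi=\chi\cdot(u^+\wedge1)$ as in Lemma~\ref{lem:flux}, we find $\nu\ge0$ on $\{\tilde u>0\}$. Exchanging $f$ and $g$ completes the proof.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $Q$ be a regular Dirichlet form with killing measure $k$. For a semigroup $(S_t)$ of linear maps on $L^2$, the following are equivalent.
\begin{enumerate}[(i)]
\item $(S_t)$ is the self-adjoint semigroup of a Dirichlet form
\[
Q'(f)=\QM(f)+\int_\K\tilde f^2\,d\kappa,\qquad D(Q')=\{f\in D(\QM)\mid\tilde f\in L^2(\kappa)\},
\]
where $\kappa=c\cdot(k+\mu)$. Here $\mu$ is a finite measure on $\partial X$ that charges no polar set, and $c\colon\K\to[0,\infty]$ is Borel with $c\le1$ on $X$.
\item $T_tf\le S_tf\le\TM_tf$ for all $f\ge0$ and $t>0$.
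\end{enumerate}
\end{corollary}
\begin{proof}
For $B(x,s)=\frac12c(x)s^2$ we have $Q'=2\E_{\mu,B}$. By Proposition~\ref{prop:sufficient} this form is densely defined and closed. It is clearly Markovian, and its semigroup is the gradient flow of $\E_{\mu,B}$. So Theorem~\ref{thm:main} gives (i)$\implies$(ii). For the converse, use the linear case of Proposition~\ref{prop:representation} in the proof of that theorem.
\end{proof}

\begin{remark}
To recover \cite[Theorem~4.6]{KLSSW23}, let $k=0$ and suppose that $D(Q')\cap C_c(\K)$ is a core for $Q'$. Let $O\supseteq X$ be the open set of points at which some function in this core is nonzero. Then $\kappa$ is finite on compact subsets of $O$, and by (R1) all elements of $D(Q')$ vanish q.e.\ outside $O$. Hence $Q'$ is the form attached in \cite{KLSSW23} to the pair $(O,\kappa|_O)$.
\end{remark}

\begin{example}
Let $\Omega\subseteq\R^n$ be open with continuous boundary, and let $Q$ be the Dirichlet integral on $H^1_0(\Omega)$. Then $k=0$, the form $\QM$ is the Dirichlet integral on $H^1(\Omega)$, and one can take $\K=\overline\Omega$ \cite[Examples~2.5 and~4.3]{KLSSW23}. So the semigroups sandwiched between the Dirichlet and Neumann forms are the gradient flows of
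\[
\frac12\int_\Omega|\nabla f|^2\,dx+\int_{\partial\Omega}B(x,\tilde f(x))\,d\mu(x).
\]
Formally, they solve the heat equation with the boundary condition $-\partial_nu\in\partial_sB(x,u)\,\mu$. Since $B$ may be infinite, Dirichlet and Signorini conditions on parts of the boundary are included. By \cite[Examples~2.6 and~4.4]{KLSSW23}, the same description holds on Lipschitz domains for the fractional Sobolev energies considered there.
\end{example}

\subsection{Bounds on orbits only}
For nonlinear semigroups, the literal analogue of \eqref{eq:classical} is weaker than being sandwiched. It says only that the flux is absorbing.

\begin{theorem}\label{thm:orbits}
Let $Q$ be a regular Dirichlet form with killing measure $k$. For a contraction semigroup $(S_t)$ on $L^2_+$ with generator $A$, the following are equivalent.
\begin{enumerate}[(i)]
\item $D(A)\subseteq D(\QM)$, and for every $u\in D(A)$ the pair $(u,Au)$ has a flux $\nu\ge0$ with $\nu\le\tilde u\,k$ on $X$.
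\item $T_tf\le S_tf\le\TM_tf$ for all $f\ge0$ and $t>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i)$\implies$(ii): By (S1) we may assume $f\in D(A)$. Put $u=S_tf$, $p=P_tf$ and $q=T_tf$, and let $\nu_t$ be the flux of $(u,Au)$. The three curves start at $f$, are continuous on $[0,\infty)$ and are locally Lipschitz on $(0,\infty)$. For $w=(u-p)^+$ and a.e.\ $t$,
\[
\frac12\frac d{dt}\norm w^2=-N(u-p,w)-\int_\K\tilde w\,d\nu_t\le0.
\]
The function $w=(q-u)^+$ lies in $D(Q)$, since $0\le w\le q$. For it we get
\[
\frac12\frac d{dt}\norm w^2=-N(q-u,w)-\int_X\tilde q\tilde w\,dk+\int_X\tilde w\,d\nu_t\le0,
\]
because $\tilde w\,\nu_t\le\tilde w\tilde u\,k\le\tilde w\tilde q\,k$ on $X$. Hence $q\le u\le p$.

(ii)$\implies$(i): For $u\in D(A)$ we have $u^-=0$, so $(u,Au)$ is tangent. Its flux is nonnegative by \eqref{eq:ell}, and Lemma~\ref{lem:flux} gives the bound on $X$.
\end{proof}

The following examples show that Theorem~\ref{thm:main} fails under this weaker condition, even for order preserving contraction semigroups.

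\begin{example}\label{ex:counter}
Let $Q$ and $N$ be the Dirichlet integrals on $H_0^1(0,1)$ and $H^1(0,1)$, and put $\gamma u=(u(0),u(1))$. Let $F\colon\R^2\to\R^2$ be a continuous monotone map. Assume that $z_iF_i(z)\ge0$ and that $F_i$ is nonincreasing in the other variable, for $i=1,2$. By continuity, $F_i(z)=0$ if $z_i=0$. Define
\[
Mu=-u'',\qquad D(M)=\{u\in H^2(0,1)\mid(u'(0),-u'(1))=F(\gamma u)\}.
\]
Then $\ip{Mu}\phi=N(u,\phi)+F(\gamma u)\cdot\gamma\phi$ for $\phi\in H^1(0,1)$. The operator $M$ is densely defined and monotone. By the Browder--Minty theorem in $H^1(0,1)$, the operator $1+M$ is onto. So $M$ generates a contraction semigroup $(S_t)$ that fixes $0$. From
\[
(F(z)-F(z'))\cdot(z-z')^+\ge(F(z)-F(z\wedge z'))\cdot(z-z\wedge z')\ge0
\]
we get $\ip{Mu-Mw}{(u-w)^+}\ge0$. Thus $\norm{(S_tf-S_tg)^+}$ is nonincreasing in $t$, and $S_t$ preserves order. For $u\ge0$ the flux $F_1(\gamma u)\delta_0+F_2(\gamma u)\delta_1$ is nonnegative. By Theorem~\ref{thm:orbits}, $(S_t)$ satisfies \eqref{eq:classical}.
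\begin{enumerate}[(a)]
\item \emph{No gradient structure.} Let $F(a,b)=(2a-a^+\wedge b^+,\,2b)$. Choose polynomials $p,q$ with
\begin{align*}
\gamma p&=(1,0),&(p'(0),-p'(1))&=(2,0),\\
\gamma q&=(0,1),&(q'(0),-q'(1))&=(-1,2).
\end{align*}
Then $ap+bq\in D(M)$ for $0<b<a$. However, $\ip{-p''}q=N(p,q)$ and $\ip{-q''}p=N(p,q)-1$. By Lemma~\ref{lem:sym}, $(S_t)$ is not a gradient flow.
\item \emph{No locality.} Let $F=\nabla\Phi$ with $\Phi(a,b)=\frac12\big((a^+)^4+(b^+)^4\big)^{1/2}$. Then $(S_t)$ is the gradient flow of $\frac12N+\Phi\circ\gamma$. Since $\Phi(1,1)\ne\Phi(1,0)+\Phi(0,1)$, this functional is not of the form $\E_{\mu,B}$.
\end{enumerate}
\end{example}

We close with three further consequences of the proofs.

\begin{remark}
\begin{enumerate}[(a)]
\item The equivalence of (i) and (ii) in Theorem~\ref{thm:main} holds, with the same proof, for every pair $Q,N$ as in Section~\ref{sec:regular} such that $N$ adds no jumps to $Q$. By Theorem~\ref{thm:abstract} it fails for all other pairs.
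\item The condition $S_t0=0$ is only a normalization. Suppose that \eqref{eq:sandwich} holds and $S_t0\to0$ as $t\searrow0$. Then \eqref{eq:signed} still holds, and $(S_t)$ is a contraction semigroup. Fix $h\in D(A)$, put $v=Ah$, and apply Proposition~\ref{prop:representation} to $\{(f-h,Af-v)\mid f\in D(A)\}$. This shows that $(S_t)$ is the gradient flow of $\E_{\mu,B}(\cdot-h)+\ip v\cdot$.

Conversely, for any $h,v\in L^2$ this functional has the resolvents $f\mapsto h+(1+\lambda\partial\E_{\mu,B})^{-1}(f-h-\lambda v)$. So its flow satisfies \eqref{eq:sandwich}, by the proof of Proposition~\ref{prop:sufficient}.
\item Suppose that gradient flows $(S^n_t)$ of functionals $\E_{\mu_n,B_n}$ converge for every $t$ and every initial value. The limit is a semigroup because all $S_t^n$ are $1$-Lipschitz, and it is sandwiched. Hence it is again the gradient flow of some $\E_{\mu,B}$.
\end{enumerate}
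\end{remark}

\appendix
\section{Convex integrands with prescribed subgradients}

The following elementary lemma is a measurable version of the fact that a monotone subset of $\R\times\R$ lies in the subdifferential of a convex function.

\begin{lemma}\label{lem:integrand}
Let $a_n,b_n$, $n\ge0$, be real measurable functions on a measurable space $Y$. Assume that $a_0=b_0=0$ and $(a_n-a_l)(b_n-b_l)\ge0$ for all $n,l$.
\begin{enumerate}[(a)]
\item There is a jointly measurable $B\colon Y\times\R\to[0,\infty]$ such that each $B(x,\cdot)$ is convex, lower semicontinuous and zero at $0$, and
\begin{equation}\label{eq:subgradient}
B(x,s)\ge B(x,a_n(x))+b_n(x)(s-a_n(x))\qquad\text{for all }x,s,n.
\end{equation}
\item If $|b_n-b_l|\le|a_n-a_l|$ for all $n,l$, then $B(x,\cdot)$ can be chosen finite with a $1$-Lipschitz derivative.
\item If $(a_l-ra_n)(b_l-rb_n)\ge0$ for all $n,l$ and all rational $r$, then one can choose $B(x,s)=\frac12c(x)s^2$ with measurable $c\colon Y\to[0,\infty]$. If the assumption of (b) also holds, one can take $c\le1$.
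\end{enumerate}
\end{lemma}
\begin{proof}
We suppress the variable $x$.

(a) Let $\beta(s)=\sup\{b_n\mid a_n<s\}$, where $\sup\emptyset=-\infty$. This function is jointly measurable and nondecreasing in $s$, and
\begin{equation}\label{eq:beta}
\beta(s)\le b_n\ \text{ for }s<a_n,\qquad\beta(s)\ge b_n\ \text{ for }s>a_n.
\end{equation}
The case $n=0$ shows that $B(s)=\int_0^s\beta(r)\,dr$ is well defined in $[0,\infty]$. It is jointly measurable by Tonelli's theorem. As $R\to\infty$, the continuous convex functions $\int_0^s(-R)\vee\beta(r)\wedge R\,dr$ increase to $B(s)$, so $B$ is convex and lower semicontinuous. By \eqref{eq:beta} we have $B(a_n)\le a_nb_n<\infty$ and
\[
B(s)-B(a_n)=\int_{a_n}^s\beta(r)\,dr\ge b_n(s-a_n).
\]

(b) Now $b_l-b_n\le(a_l-a_n)^+$ for all $n,l$. Hence $\beta(s)=\inf_n\big(b_n+(s-a_n)^+\big)$ satisfies $\beta(a_l)=b_l$. As an infimum of nondecreasing $1$-Lipschitz functions that is finite at $0$, it is finite, nondecreasing and $1$-Lipschitz. It satisfies \eqref{eq:beta}, and we proceed as in (a).

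(c) By continuity, the assumed inequality holds for all real $r$. Suppose that some $a_n$ is nonzero, and take the first such $n$. The factor $a_l-ra_n$ changes sign at $r=a_l/a_n$, so $b_l-rb_n$ vanishes there. Thus $b_l=ca_l$ for all $l$, where $c=b_n/a_n\ge0$, and \eqref{eq:subgradient} follows. Under the assumption of (b) we have $c\le1$.

If all $a_n$ vanish, \eqref{eq:subgradient} holds with $c=\infty$. Under the assumption of (b), all $b_n$ vanish as well, and we take $c=0$ instead.
\end{proof}

\end{document}
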